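\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\from}{\colon}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\begin{abstract}
  We give a short elementary proof of the Geschke--Greb\'ik--Miller
  theorem that an analytic dynamical system with an uncountable
  scrambled set has a scrambled Cantor set.
\end{abstract}

\title{Scrambled Cantor sets from condensation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $X$ be a metric space and let $f \from X \to X$ be continuous. We
refer to $(X, f)$ as a \emph{dynamical system}, and call both $X$ and
$(X, f)$ \emph{Polish} when the metric $d_X$ is complete and separable.
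A set $Y \subseteq X$ is \emph{scrambled} if
\[
  \liminf_{k \to \infty} d_X(f^k(x), f^k(y)) = 0 <
  \limsup_{k \to \infty} d_X(f^k(x), f^k(y))
\]
whenever $x, y \in Y$ are distinct. Systems with uncountable scrambled
sets are called \emph{Li--Yorke chaotic}, after the paper \cite{LY} in
which such sets were found for interval maps with an orbit of period
three.

This definition demands no regularity of the scrambled set. In practice,
as for compact systems of positive entropy (see \cite{BGKM}), one can take
it to be a \emph{Cantor set}, meaning a set homeomorphic to $2^\N$.
Blanchard, Huang, and Snoha asked whether this is always possible (see
\cite[\S3]{BHS}), and Geschke, Greb\'ik, and Miller proved that it is (see
\cite[Theorem 1]{GGM}):

\begin{introtheorem}[Geschke--Greb\'ik--Miller] \label{intro:main}
  Every Polish dynamical system with an uncountable scrambled set has a
  scrambled Cantor set.
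\end{introtheorem}

Their argument, which is the only earlier one that we know of, first
obtains a variant of the $\mathbb{G}_0$ dichotomy of \cite{KST} by
transfinite recursion, and then applies the Kuratowski--Ulam and Mycielski
theorems. Here we build the Cantor set directly, using neither a dichotomy
nor Baire category.

Our starting point is the standard Cantor scheme that turns an uncountable
clique for a $G_\delta$ relation into a perfect one (see
\cite[Remark 1.14]{Shelah}, \cite{Kubis}, and \cite[\S2]{DK}). This covers
the case in which the upper limits above have a common positive lower
bound, which is \cite[Theorem 16]{BHS}. The new observation is that a
common bound is unnecessary. The upper limit gives a metric on the
scrambled set, and every uncountable metric space has two uncountable
subsets at positive distance, so each node of the scheme can be given a
bound of its own.

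In \S\ref{splitting}, we record this fact about metric spaces. In
\S\ref{scheme}, we construct the Cantor set. In \S\ref{chaos}, we read off
Theorem \ref{intro:main} in the stronger form, for analytic systems, that
appears in \cite{GGM}. These sections are self-contained. In
\S\ref{generalizations}, we describe some extensions, and give a separate
short proof of the version of Silver's theorem from \cite{GGM}.

\section{Splitting uncountable sets} \label{splitting}

A \emph{condensation point} of a subset $A$ of a metric space is a point
of $A$ whose neighborhoods all have uncountable intersection with $A$. The
following fact is classical:

\begin{proposition} \label{splitting:condensation}
  Suppose that $A$ is a subset of a separable metric space. Then all but
  countably many points of $A$ are condensation points of $A$.
\end{proposition}

\begin{proof}
  Fix a countable base. Each of the other points of $A$ lies in a
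  countable set of the form $A \cap U$, with $U$ in the base.
\end{proof}

The next fact, which is surely folklore, does not require separability:

\begin{proposition} \label{splitting:distance}
  Suppose that $(Y, \rho)$ is an uncountable metric space. Then there
  exist $\epsilon > 0$ and uncountable sets $A, B \subseteq Y$ such that
  $\rho > \epsilon$ on $A \times B$.
\end{proposition}

\begin{proof}
  For each $n \ge 1$, fix a maximal set $D_n \subseteq Y$ whose distinct
  points are more than $1/n$ apart. If some $D_n$ is uncountable, then
  split it into two uncountable sets. Otherwise, $\bigcup_{n \ge 1} D_n$
  is countable, and it is dense by maximality, so Proposition
  \ref{splitting:condensation} gives distinct condensation points $x$ and
  $y$ of $Y$. Take the open balls of radius $\epsilon = \rho(x, y)/3$
  around $x$ and $y$.
\end{proof}

\section{Scrambled sets for pseudometrics} \label{scheme}

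Given a sequence $(d_k)_{k \in \N}$ of pseudometrics on a set $X$, we call
$Y \subseteq X$ \emph{scrambled} if $\liminf_k d_k(x, y) = 0 < \limsup_k
d_k(x, y)$ for all distinct $x, y \in Y$. We write $2^n$ for the set of
binary sequences of length $n$, $si$ for the result of appending $i$ to
$s$, and $s \wedge t$ for the longest common initial segment of $s$ and
$t$.

\begin{theorem} \label{scheme:main}
  Suppose that $X$ is a Polish metric space, $(d_k)_{k \in \N}$ is a
  sequence of continuous pseudometrics on $X$, and $Y \subseteq X$ is
  uncountable and scrambled. Then $X$ contains a scrambled Cantor set.
\end{theorem}

\begin{proof}
  As upper limits are subadditive and $Y$ is scrambled, the function
  $\rho = \min \{ 1, \limsup_k d_k \}$ is a metric on $Y$. Diameters,
  closures, neighborhoods, and condensation points will always refer to
  $d_X$, and not to $\rho$.

  Beginning with $Y_\emptyset = Y$, we will assign an uncountable set
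  $Y_s$ and a real number $\epsilon_s > 0$ to each finite binary sequence
  $s$, so that the following hold for all $n \ge 1$ and distinct $s, t \in
  2^n$:
  \begin{enumerate}
    \item[(a)] $Y_s \subseteq Y_{s \restr (n-1)}$ and $\diam(Y_s) \le
      1/n$.
    \item[(b)] $\rho > \epsilon_{s \wedge t}$ on $Y_s \times Y_t$.
    \item[(c)] There exist $j, k \ge n$ such that $d_j < 1/n$ and $d_k >
      \epsilon_{s \wedge t}$ on $Y_s \times Y_t$.
  \end{enumerate}

  Suppose that $(Y_r)_{r \in 2^{n-1}}$ has been found, along with the
  numbers assigned to all shorter sequences. For each $r \in 2^{n-1}$,
  apply Proposition \ref{splitting:distance} to $(Y_r, \rho)$ to obtain
  $\epsilon_r > 0$ and uncountable sets $Z_{r0}, Z_{r1} \subseteq Y_r$
  with $\rho > \epsilon_r$ on $Z_{r0} \times Z_{r1}$. Then $\rho >
  \epsilon_{s \wedge t}$ on $Z_s \times Z_t$ for all distinct $s, t \in
  2^n$: we have just arranged this if $s$ and $t$ differ only in their
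  last entry, and otherwise it follows from (b) at the previous level.

  For each $s \in 2^n$, use Proposition \ref{splitting:condensation} to
  pick a condensation point $y_s$ of $Z_s$. If $s \neq t$, then $y_s$ and
  $y_t$ are points of the scrambled set $Y$ with $\rho(y_s, y_t) >
  \epsilon_{s \wedge t}$, so there exist $j, k \ge n$, depending on $s$
  and $t$, for which
  \[
    d_j(y_s, y_t) < 1/n \quad \text{and} \quad
    d_k(y_s, y_t) > \epsilon_{s \wedge t}.
  \]
  By continuity, these finitely many strict inequalities persist as each
  $y_s$ varies over a sufficiently small neighborhood $U_s$, which we take
  to have diameter at most $1/n$. The sets $Y_s = Z_s \cap U_s$ are then
  uncountable and satisfy (a)--(c), completing the construction.

  By (a) and completeness, we obtain a continuous function $\phi \from
  2^\N \to X$ by letting $\phi(a)$ be the unique point of $\bigcap_{n \in
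  \N} \overline{Y_{a \restr n}}$. If $a, b \in 2^\N$ are distinct, then
  for all sufficiently large $n$, condition (c) and continuity give $j, k
  \ge n$ such that
  \[
    d_j(\phi(a), \phi(b)) \le 1/n \quad \text{and} \quad
    d_k(\phi(a), \phi(b)) \ge \epsilon_{a \wedge b}.
  \]
  As $\epsilon_{a \wedge b}$ is positive and does not depend on $n$, it
  follows that $\phi$ is injective and $\phi(2^\N)$ is scrambled. As
  $2^\N$ is compact, $\phi(2^\N)$ is a Cantor set.
\end{proof}

\section{Li--Yorke chaos} \label{chaos}

Recall that the \emph{analytic} topological spaces are the continuous
images of Polish metric spaces, or equivalently, of closed subsets of
$\N^\N$. Theorem \ref{intro:main} is therefore a special case of the
following result, which is \cite[Theorem 3.1]{GGM}:

\begin{theorem} \label{chaos:analytic}
  Every Li--Yorke chaotic dynamical system $(X, f)$ on an analytic metric
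  space has a scrambled Cantor set.
\end{theorem}

\begin{proof}
  Fix a Polish metric space $P$ and a continuous surjection $\pi \from P
  \to X$, and define continuous pseudometrics on $P$ by
  \[
    d_k(x, y) = d_X(f^k(\pi(x)), f^k(\pi(y))).
  \]
  Choosing one preimage of each point of an uncountable scrambled subset
  of $X$ gives an uncountable scrambled subset of $P$, so Theorem
  \ref{scheme:main} yields a scrambled Cantor set $K \subseteq P$. Every
  $d_k$ vanishes on pairs with the same image under $\pi$, so $\pi$ is
  injective on $K$, and $\pi(K)$ is a scrambled Cantor set.
\end{proof}

\section{Further generalizations} \label{generalizations}

Several of the extensions described in \cite[\S4]{GGM} need only changes
of notation. To allow lower limits that are at most a given $\delta \ge
0$, replace $1/n$ with $\delta + 1/n$ in (c). To treat an action of a
semigroup with an unbounded metric, index the pseudometrics by the
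semigroup, and read ``$k \ge n$'' as saying that $k$ is at distance at
least $n$ from a fixed element. Given an infinite cardinal $\kappa$, one
can also replace ``countable'' with ``of cardinality at most $\kappa$''
throughout \S\S\ref{splitting}--\ref{chaos}, including in the definition
of separability. So on a complete metric space of density at most
$\kappa$, a scrambled set of cardinality greater than $\kappa$ yields a
scrambled Cantor set. On the other hand, the restriction to pairs is
essential: Miller has shown that the analog of Theorem \ref{intro:main}
for scrambled $n$-tuples fails for every $n \ge 3$ (see \cite{Miller}).

A \emph{clique} for a binary relation is a set in which all pairs of
distinct points are related. In \cite{GGM}, Theorem \ref{chaos:analytic}
is deduced from a strengthening of Silver's theorem \cite{Silver}
concerning cliques, namely \cite[Theorem 2.3]{GGM}. Although we did not
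need that result, we close by showing that its transfinite recursion can
also be replaced with a pigeonhole argument. The gluing step below is
adapted from the proof of \cite[Lemma 1.2]{GGM}, and the concluding
category argument is that of \cite[\S2]{GGM}. We use four standard facts,
whose numbers in \cite{Kechris} appear in parentheses:
\begin{enumerate}
  \item[(i)] Every $G_\delta$ subset of a Polish space has a compatible
    complete metric (3.11).
  \item[(ii)] Every analytic subset of a Polish space has the Baire
    property (21.6).
  \item[(iii)] Every non-meager subset of $2^\N \times 2^\N$ with the
    Baire property has a vertical section that is comeager in some
    non-empty open set (8.26 and 8.41).
  \item[(iv)] Every comeager binary relation on $2^\N$ has a clique that
    is a Cantor set (19.1).
\end{enumerate}

\begin{theorem}[Geschke--Greb\'ik--Miller]
  Let $E$ be an equivalence relation on a Hausdorff space $X$ whose
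  complement is analytic, and let $R \subseteq X \times X$ be $G_\delta$.
  If $R \setminus E$ has an uncountable clique, then it has a clique that
  is a Cantor set.
\end{theorem}

\begin{proof}
  The complement of $E$ projects onto $X$ and has $R \setminus E$ as a
  $G_\delta$ subset. By (i), there are therefore Polish metric spaces $P$
  and $Q$ and continuous surjections $p \from P \to X$ and $q \from Q \to
  R \setminus E$. Fix an uncountable set $Y \subseteq P$ that $p$ maps
  injectively onto a clique for $R \setminus E$. For all distinct $x, y
  \in Y$, fix $w(x, y) \in Q$ with $q(w(x, y)) = (p(x), p(y))$.

  We will define uncountable sets $\Gamma_n$, each consisting of
  injections $2^n \to Y$ with pairwise disjoint images, so that the sets
  \[
    A_s = \{ \gamma(s) \mid \gamma \in \Gamma_n \} \quad \text{and} \quad
    W_{s,t} = \{ w(\gamma(s), \gamma(t)) \mid \gamma \in \Gamma_n \}
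  \]
  have diameter at most $1/n$ for all $n \ge 1$ and distinct $s, t \in
  2^n$. Let $\Gamma_0$ consist of all functions $2^0 \to Y$. Given
  $\Gamma_{n-1}$, partition it into pairs $(\gamma_0, \gamma_1)$, and glue
  each pair into the injection $\gamma \from 2^n \to Y$ given by
  $\gamma(si) = \gamma_i(s)$. Partition $P$ and $Q$ into countably many
  pieces of diameter at most $1/n$. Uncountably many of the new injections
  agree as to which piece contains each of the finitely many points
  $\gamma(s)$ and $w(\gamma(s), \gamma(t))$, and these form $\Gamma_n$.
  Note that $A_{si} \subseteq A_s$ and $W_{si, ti} \subseteq W_{s,t}$.

  Pick $\sigma_n \in \Gamma_n$ for each $n$, and define a continuous
  function $\phi \from 2^\N \to X$ by $\phi(a) = p(\lim_n \sigma_n(a
  \restr n))$. If $a, b \in 2^\N$ are distinct but eventually equal, then
  the sets $W_{a \restr n, b \restr n}$ are eventually defined and
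  decreasing, so the points $w(\sigma_n(a \restr n), \sigma_n(b \restr
  n))$ converge to some $z \in Q$. As $X$ is Hausdorff, it follows that
  $(\phi(a), \phi(b)) = q(z) \in R \setminus E$.

  Let $E'$ and $R'$ be the preimages of $E$ and $R$ under $\phi \times
  \phi$. By the previous paragraph, the $G_\delta$ set $R'$ is dense, and
  therefore comeager. As $R' \setminus E'$ is the projection of the closed
  set $\{ (a, b, z) \mid q(z) = (\phi(a), \phi(b)) \}$, it has the Baire
  property by (ii), hence so does $E'$. If $E'$ were not meager, then by
  (iii), some $E'$-class would be comeager in the set of extensions of a
  finite sequence $s$. Flipping the first coordinate after $s$ is a
  homeomorphism of this set, so the class would contain two sequences
  that differ at just that coordinate, contrary to the previous paragraph.
  Thus $R' \setminus E'$ is comeager, and (iv) gives a Cantor set $K$ that
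  is a clique for it. Then $\phi$ is injective on $K$, and $\phi(K)$ is
  the required clique.
\end{proof}

\end{document}
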